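\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\hyp}{hyp}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Rohrlich-Jensen formula in large level:\\ Gaussian eigenforms and the law of the Kronecker limit function}
\author{Claude}
\date{Autonomous unpublished manuscript}
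\maketitle

\begin{abstract}\noindent
The Rohrlich-Jensen formula equates the integral of the log-norm of a modular form with a sum of values of a Kronecker limit function over its zeros. It does not say how large either side is. We answer this question for an explicit family of Hecke eigenforms on the Atkin-Lehner groups $\Gamma_0(N)^+$, namely the lifts $\sum_d d^kf(dz)$ of a fixed newform $f$. We prove that these forms satisfy the random wave prediction as the number of prime factors of $N$ grows: seen from a random point they converge, with all moments and together with their zeros, to the hyperbolic Gaussian analytic function. For a density one set of levels, the ratio of their geometric mean to their quadratic mean tends to $e^{-\gamma_0/2}$, where $\gamma_0$ is Euler's constant. For $f=\Delta$ this gives the mean Faltings height of the zeros up to $o(1)$. We also prove that the horoballs of $\Gamma_0(N)^+$ become a Poisson process and that its Kronecker limit function obeys Landau's stable law. All results are unconditional.
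\end{abstract}

\section{Introduction and statement of results}

\subsection{Jensen's formula and random functions}

By Jensen's formula, the mean of $\log|F|$ on a circle is determined by the leading Taylor coefficient and the zeros of the holomorphic function $F$. For a random function one can predict this mean. Indeed, a standard complex Gaussian variable $\xi$ satisfies
\begin{equation}\label{gauss}
\EE|\xi|^{2m}=m!\qquad\text{and}\qquad \EE\log|\xi|=-\gamma_0/2,
\end{equation}
where $\gamma_0$ denotes Euler's constant. For a deterministic sequence of functions, the second relation does not follow from the first. Moments cannot exclude a small set on which the function is exponentially small, and such a set may dominate the integral of the logarithm.

\subsection{A modular generalization}

Rohrlich \cite{Ro84} found the analogue of Jensen's formula for modular forms. It expresses the integral of $\log\|h\|$, where $\|h\|(z)=y^k|h(z)|$ for $h$ of weight $2k$, through the values of the Kronecker limit function at the zeros of $h$. Bringmann and Kane \cite{BK} extended it to other regularized inner products. Cogdell, Jorgenson and Smajlovi\'c \cite{CJS} did so for all cofinite groups with one cusp, with the Atkin-Lehner groups as their principal examples.

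Let $N$ be square-free with $\omega(N)$ prime factors, and let $\Gamma_N$ be the image of $\Gamma_0(N)^+$ in $G=\PSL(2,\R)$. The surface $Y_N=\Gamma_N\backslash\h$ has one cusp and volume
$$V_N=\frac{\pi}{3}\prod_{p\mid N}\frac{p+1}{2}.$$
Its Eisenstein series has the Laurent expansion
\begin{equation}\label{KLF}
V_N\,\E_N(z,s)=\frac1{s-1}+\beta_NV_N-P_N(z)+O(s-1),
\end{equation}
where $\beta_N$ is a constant and
$$P_N(z)=\log y+2^{-\omega(N)}\sum_{d\mid N}\log|\eta(dz)|^4$$
is the Kronecker limit function; see \cite{JST}. Let $\F(Y)$ be the part $y\le Y$ of the Ford fundamental domain $\F$. For a holomorphic modular form $h=q^\nu+\dots$ on $\Gamma_N$, with $q=e^{2\pi iz}$, define
$$I(h)=\lim_{Y\to\infty}\Bigl(\int_{\F(Y)}\log\|h\|\,d\mu_{\hyp}+2\pi\nu\log Y\Bigr).$$
The Rohrlich-Jensen formula then reads
\begin{equation}\label{RJ}
I(h)=-2\pi\sum_{w\in\F}\frac{\ord_w(h)}{\ord(w)}P_N(w)+kV_N(\beta_NV_N-1)+2\pi\nu .
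\end{equation}
The results of \cite{Ro84,BK,CJS} are identities for a fixed group. Our purpose is to determine, for large $N$, the size of the two sides of \eqref{RJ} and the distribution of each ingredient: the form, its zeros, and the function $P_N$.

\subsection{The random wave model}

Following Berry \cite{Be77} and Hejhal and Rackner \cite{HR92}, one expects Hecke eigenforms to resemble Gaussian random functions. The holomorphic case is discussed in \cite{BKY}. Abert, Bergeron and Le Masson \cite{ABL} gave a formulation for surfaces of growing volume, in which an eigenfunction is viewed from a random point, and they proved it for random superpositions of eigenfunctions.

For individual eigenforms on hyperbolic surfaces, earlier results concern low moments. Mass equidistribution is known in the weight aspect \cite{HS10} and in the level aspect \cite{Ne11}, and in the weight aspect it implies that the zeros equidistribute \cite{Ru05}. The Gaussian fourth moment is proved for dihedral Maass forms in \cite{HK20}; see \cite{FM26} for recent work on the fourth moment of Hecke-Maass forms. Full Gaussian limits are known on the flat torus \cite{Bo14}. We know of no earlier explicit sequence of holomorphic Hecke eigenforms for which a Gaussian limit, or the second relation in \eqref{gauss}, has been proved.

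\subsection{Our main results}

Fix a square-free integer $M$ and a newform $f=\sum_{n\ge1}a(n)q^n$, $a(1)=1$, of weight $2k\geq2$ and level $M$ which is modular for $\Gamma_M$. For a square-free multiple $N$ of $M$ put
$$r=\omega(N/M),\qquad f_N(z)=\sum_{d\mid N/M}d^kf(dz),\qquad s_N^2=\frac1{V_N}\int_{Y_N}\|f_N\|^2\,d\mu_{\hyp}.$$
Then $f_N$ is a cusp form on $\Gamma_N$ and an eigenform of $T_p$ for all $p\nmid N$. By \cite{AL70}, every cuspidal eigenform on $\Gamma_N$ arises in this way, up to a scalar, from some pair $(M,f)$. We will see that
\begin{equation}\label{sN}
s_N^2=2^rs_M^2\prod_{p\mid N/M}\Bigl(1+\frac{a(p)}{p^{k-1}(p+1)}\Bigr).
\end{equation}

Let $c(\zeta)=i(1+\zeta)/(1-\zeta)$ map the unit disc onto $\h$. For $g\in G$, the form $f_N$ as seen from $g$ is the holomorphic function
$$F_{N,g}(\zeta)=s_N^{-1}(1-\zeta)^{-2k}\,(f_N|_{2k}g)(c(\zeta)),\qquad|\zeta|<1 .$$
It satisfies
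\begin{equation}\label{local}
(1-|\zeta|^2)^k|F_{N,g}(\zeta)|=s_N^{-1}\|f_N\|(g\,c(\zeta)).
\end{equation}
Choosing $g$ according to the invariant probability measure on $\Gamma_N\backslash G$ turns $F_{N,g}$ into a random function. We compare it with the hyperbolic Gaussian analytic function (see \cite{HKPV})
$$\mathbf F_k(\zeta)=\sum_{j\ge0}b_j\,\mathbf z_j\,\zeta^j,\qquad b_j=\binom{2k+j-1}{j}^{1/2},$$
in which the $\mathbf z_j$ are independent standard complex Gaussian variables.

\begin{theorem}\label{thm:wave}
As $r\to\infty$, the random function $F_{N,g}$ converges in law to $\mathbf F_k$ in the topology of locally uniform convergence, and its zero process converges in law to that of $\mathbf F_k$. Moreover, for every integer $m\ge1$ and every $\varepsilon>0$,
$$\frac1{V_N}\int_{Y_N}\Bigl(\frac{\|f_N\|}{s_N}\Bigr)^{2m}d\mu_{\hyp}=m!+O_{f,m,\varepsilon}\bigl(2^{-(1-\varepsilon)r}\bigr).$$
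\end{theorem}

The second result evaluates the Rohrlich-Jensen integral.

\begin{theorem}\label{thm:mahler}
Let $\delta>0$. As $N\to\infty$ through square-free multiples of $M$ with $r\ge\delta\log\log N$,
$$\frac{I(f_N)}{V_N}=\log s_N-\frac{\gamma_0}{2}+o(1).$$
\end{theorem}

By the Hardy-Ramanujan theorem, for $\delta<1$ the hypothesis holds for a set of relative density one among the square-free multiples of $M$. Through \eqref{RJ}, the theorem becomes a statement about zeros.

\begin{corollary}\label{cor:zeros}
For $N$ as in Theorem \ref{thm:mahler}, the mean of $P_N(w)$ over the zeros $w\in\F$ of $f_N$, with weights $\ord_w(f_N)/\ord(w)$, equals
$$\beta_NV_N-1-\frac1k\Bigl(\log s_N-\frac{\gamma_0}2\Bigr)+o(1).$$
\end{corollary}

We normalize the stable Faltings height as in \cite{BMR}. For an elliptic curve whose $j$-invariant is an algebraic integer, it is the mean of $-\frac1{12}\log\bigl(|\Delta(\tau)|(4\pi\Im\tau)^6\bigr)$ over the conjugates $j(\tau)$ of $j$.

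\begin{corollary}\label{cor:height}
Let $M=1$ and $f=\Delta$. The $j$-invariants of the zeros of $f_N$ on $\Gamma_0(N)\backslash\h$ are the roots of a monic polynomial in $\Z[x]$ of degree $\sigma(N)-2^r$. For $N$ as in Theorem \ref{thm:mahler}, the mean Faltings height of these roots equals
$$\frac12\sum_{p\mid N}\frac{p\log p}{p+1}+\frac{\log s_N}{12}+12\zeta'(-1)+\frac{\log(4\pi)-1}{2}-\frac{\gamma_0}{24}+o(1).$$
\end{corollary}

Next we turn to the group itself. Let $\CC_N\subset\R^2/\{\pm1\}$ be the set of bottom rows of elements of $\Gamma_N$, and put
$$\Xi_N(g)=V_N^{-1/2}\,\CC_N\,g .$$
This set records the horoballs of $\Gamma_N$ as seen from $g$. In particular, the numbers $|v|^{-2}$ for $v\in\Xi_N(g)$ are the rescaled heights $V_N\Im(\gamma z)$, where $z=gi$ and $\gamma\in\Gamma_\infty\backslash\Gamma_N$. Let $\lambda$ be the multiple of Lebesgue measure on $\R^2/\{\pm1\}$ with $\lambda\{|v|\le R\}=R^2$, and write $\Xi_N(\psi)=\sum_{v\in\Xi_N}\psi(v)$.

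\begin{theorem}\label{thm:poisson}
As $\omega(N)\to\infty$, the random set $\Xi_N$ converges in law to the Poisson process of intensity $\lambda$. More precisely, for bounded measurable $\psi\ge0$ with bounded support,
$$\EE\, e^{-\Xi_N(\psi)}=\exp\Bigl(-\int(1-e^{-\psi})\,d\lambda\Bigr)+O_\psi\bigl(\omega(N)^{-1/3}\log\omega(N)\bigr).$$
\end{theorem}

The limit is the Poisson process of horoballs which underlies the ideal Poisson-Voronoi tessellation of \cite{DCELU}. It leads to the limit law of the Kronecker limit function, which is not Gaussian.

\begin{theorem}\label{thm:landau}
Let $z$ be uniformly distributed on $Y_N$. As $\omega(N)\to\infty$, the random variable
$$\beta_NV_N-P_N(z)+\log V_N+\gamma_0-1$$
converges in law to Landau's distribution, that is, to the stable law with characteristic function $\exp(-\frac\pi2|\theta|-i\theta\log|\theta|)$.
\end{theorem}

For comparison, Vardi \cite{Va93} found a Cauchy law for the Dedekind sums of the modular group.

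In Theorems \ref{thm:wave}, \ref{thm:poisson} and \ref{thm:landau}, the growth of the number of prime factors is also necessary; see section \ref{sec:sharp}. We stress that the forms $f_N$ are oldforms. We do not prove the random wave conjecture for newforms of growing conductor, nor in the weight aspect.

\subsection{Outline of the paper}

Section 2 contains notation and the results we quote. In section 3 we derive the constants in \eqref{KLF} and \eqref{RJ}, together with two second moment bounds. In section 4 we bound the cumulants of sums over the divisors of $N$ and deduce that $f_N$ is rarely small. Proving a central limit theorem by showing that nearly independent clusters have small cumulants is the method of Bj\"orklund and Gorodnik \cite{BG20}. Here the required near independence, at every order, comes from the spectral gap of a single Hecke operator.

The main results are proved in section 5. For Theorem \ref{thm:mahler} we control the set where $f_N$ is exponentially small by combining subharmonicity with the expansion of $Y_N$. Theorem \ref{thm:poisson} is an arithmetic instance of the classical principle that many sparse independent processes add up to a Poisson process. Poisson statistics arising from many prime factors also occur, in a different setting, in \cite{KR99}. Examples are given in section 6.

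\section{Background material}

\subsection{Basic notation}

Functions on $\h$ are regarded as functions on $G$ through $z=gi$. Suppose that a function $\phi$ on $G$ is left invariant under a lattice commensurable with $\PSL(2,\Z)$. We write $\EE\phi$ for its mean with respect to the invariant probability measure; this does not depend on the lattice. The symbols $\PP$ and $\Var$ refer to the same measure.

We say that $\phi$ has level $Q$ if it is invariant under $\Gamma_0(Q)$. Put
$$a_d=\begin{pmatrix}d^{1/2}&0\\0&d^{-1/2}\end{pmatrix},\qquad\phi^{[d]}(g)=\phi(a_dg).$$
If $\phi$ has level $Q$, then $\phi^{[d]}$ has level $Qd$ and the same law as $\phi$. The Laplacian is $\Delta_{\hyp}=-y^2(\partial_x^2+\partial_y^2)$, and $\sigma(N)$ is the sum of the divisors of $N$. Implied constants may depend on $f$, but never on $N$.

\subsection{Atkin-Lehner groups}

The group $\Gamma_N$ consists of the matrices of determinant one of the form
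$$e^{-1/2}\begin{pmatrix}ae&b\\cN&de\end{pmatrix},\qquad e\mid N,\quad a,b,c,d\in\Z .$$
It contains $\Gamma_0(N)$ with index $2^{\omega(N)}$. From this description,
\begin{equation}\label{rows}
\CC_N=\Bigl\{\pm\sqrt{N/\gcd(c,N)}\;(c,d)\ :\ c,d\in\Z,\ \gcd(c,d)=1\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:AL}
Let $p\nmid N$ be prime.

\emph{(a)} If $\phi$ is invariant under $\Gamma_N$, then $\phi+\phi^{[p]}$ is invariant under $\Gamma_{Np}$.

\emph{(b)} As multisets, $\ \CC_N\uplus\CC_Na_p=\CC_{Np}\uplus p^{-1/2}\CC_{Np}$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma_{Np}$ belong to the divisor $e$. If $p\nmid e$, then $\gamma$ and $a_p\gamma a_p^{-1}$ lie in $\Gamma_N$, so $\gamma$ fixes both $\phi$ and $\phi^{[p]}$. If $p\mid e$, then $a_p\gamma$ and $\gamma a_p^{-1}$ lie in $\Gamma_N$, so $\gamma$ interchanges them. This proves (a).

The factor $\sqrt{N/\gcd(c,N)}$ is unchanged when $c$ is multiplied by $p$, so we omit it in proving (b). Let $\mathcal U$ and $\mathcal W$ be the sets of coprime pairs with $p\mid c$ and $p\nmid c$, respectively. Then $\CC_N=\mathcal U\uplus\mathcal W$ and $\CC_{Np}=\mathcal U\uplus p^{1/2}\mathcal W$. Write $(c,d)a_p$ as $p^{-1/2}(pc,d)$ if $p\nmid d$, and as $p^{1/2}(c,d/p)$ if $p\mid d$. This shows that $\CC_Na_p=p^{-1/2}\mathcal U\uplus p^{1/2}\mathcal W$, and (b) follows.
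\end{proof}

Since $d^kf(dz)=f|_{2k}a_d$, part (a) shows that $f_N$ is modular for $\Gamma_N$.

\subsection{Spectral gaps}

For square-free $d$ prime to $Q$, let $\mathbb T_d$ be the Hecke operator on $L^2(\Gamma_0(Q)\backslash G)$, normalized so that $\mathbb T_d1=1$. Thus $\mathbb T_d\phi$ is the average of the translates of $\phi^{[d]}$ over $\Gamma_0(Qd)\backslash\Gamma_0(Q)$, and $\mathbb T_d=\prod_{p\mid d}\mathbb T_p$.

By the bounds of Deligne \cite{De74} and of Kim and Sarnak \cite{KS03}, the norm of $\mathbb T_p$ on functions of mean zero is at most $(p^{39/64}+p^{25/64})/(p+1)$; see also \cite{COU}. Put $\rho(d)=\prod_{p\mid d}\min(1,2p^{-1/3})$. Then all square integrable $\phi,\psi$ of level $Q$ satisfy
\begin{equation}\label{hecke}
\bigl|\EE[\psi\,\phi^{[d]}]-\EE\psi\,\EE\phi\bigr|\le\rho(d)\sqrt{\Var\psi\,\Var\phi},\qquad\gcd(d,Q)=1 .
\end{equation}
This bound is uniform in $Q$ and requires no smoothness. We also use Selberg's theorem \cite{Se65} that the non-zero spectrum of $\Delta_{\hyp}$ on $\Gamma_0(N)\backslash\h$, and hence on $Y_N$, lies in $[3/16,\infty)$.

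The function $\phi(g)=(f|_{2k}g)(i)$ satisfies $\mathbb T_p\phi=\mu_p\phi$ for $p\nmid M$, with the real eigenvalue $\mu_p=p^{1-k}a(p)/(p+1)$. The same equation holds for $\phi^{[d]}$ if $p\nmid dM$. Adjoining a prime $p$ to the level therefore multiplies $s_N^2$ by $2+2\mu_p$, which proves \eqref{sN}. Since $|\mu_p|<1$ and $\mu_p\to0$, it follows that
\begin{equation}\label{sNsize}
2^{(1/2-\varepsilon)r}\ll_\varepsilon s_N\ll_\varepsilon2^{(1/2+\varepsilon)r}.
\end{equation}

\subsection{Cumulants}

The joint cumulants of bounded complex random variables are defined by the relations
\begin{equation}\label{momcum}
\EE[X_1\cdots X_m]=\sum_{\pi}\prod_{B\in\pi}\kappa(X_i:i\in B),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,m\}$. The cumulant $\kappa(X_1,\dots,X_m)$ is multilinear, and it is a universal polynomial in the moments $\EE\prod_{i\in B}X_i$. It vanishes if the variables split into two non-empty independent groups.

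We use the method of moments in the following form. If the cumulants of orders one and two of a sequence of random vectors converge, and all higher cumulants tend to zero, then the vectors converge in law to a Gaussian vector.

\section{Eisenstein series and their Kronecker limit formulas}

\subsection{The Kronecker limit function}

For $\Re s>1$ we have $\E_N(gi,s)=\sum_{v\in\CC_Ng}|v|^{-2s}$. Repeated use of Lemma \ref{lem:AL}(b) gives
\begin{equation}\label{eis}
\E_N(z,s)=\prod_{p\mid N}(1+p^s)^{-1}\sum_{d\mid N}\E_1(dz,s).
\end{equation}
Hence the constant Fourier coefficient of $\E_N$ is $y^s+\varphi_N(s)y^{1-s}$, where
$$\varphi_N(s)=\sqrt\pi\,\frac{\Gamma(s-\frac12)\zeta(2s-1)}{\Gamma(s)\zeta(2s)}\prod_{p\mid N}\frac{1+p^{1-s}}{1+p^s}.$$
The only pole of $\varphi_N$ in $\Re s\ge1/2$ is at $s=1$, with residue $1/V_N$, and $|\varphi_N|=1$ on the critical line.

For $N=1$, formula \eqref{KLF} is Kronecker's, with $\beta_1V_1=2-24\zeta'(-1)-2\log4\pi$. Moreover,
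\begin{equation}\label{PNP1}
2^{-\omega(N)}\sum_{d\mid N}P_1(dz)=P_N(z)+\tfrac12\log N .
\end{equation}
Expanding \eqref{eis} at $s=1$, we obtain \eqref{KLF} for all $N$, with
\begin{equation}\label{beta}
\beta_NV_N=2-24\zeta'(-1)-2\log4\pi-\frac12\log N-\sum_{p\mid N}\frac{p\log p}{p+1}.
\end{equation}

\subsection{The Rohrlich-Jensen formula}

Formula \eqref{RJ} is essentially Rohrlich's. We include a derivation because we need forms which vanish at the cusp, and because the exact constants matter to us. (The constants in \eqref{RJ} and \eqref{beta} differ from those printed in the arXiv version of \cite{CJS}.)

\begin{proposition}
Formula \eqref{RJ} holds for every holomorphic modular form $h=q^\nu+\dots$ of weight $2k$ on $\Gamma_N$.
\end{proposition}

\begin{proof}
We drop the index $N$. Green's theorem gives
$$\int_{\F(Y)}\E(z,s)\,d\mu_{\hyp}=\frac{Y^{s-1}}{s-1}-\varphi(s)\frac{Y^{-s}}{s}.$$
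Comparing constant terms at $s=1$, we find
\begin{equation}\label{intP}
\int_{\F(Y)}P\,d\mu_{\hyp}=\beta V^2-V\log Y+o(1).
\end{equation}
Let $H=\log\|h\|$. On the surface we have
$$\Delta_{\hyp}P=1,\qquad\Delta_{\hyp}H=k-2\pi\sum_w\frac{\ord_w(h)}{\ord(w)}\delta_w .$$
Near the cusp, $P=-Vy+\log y$ and $H=-2\pi\nu y+k\log y$, up to errors which decay exponentially together with their derivatives. Green's theorem now gives
\begin{align*}
\int_{\F(Y)}(H-kP)\,d\mu_{\hyp}+2\pi\sum_w\frac{\ord_w(h)}{\ord(w)}P(w)
&=\int_0^1(P\,\partial_yH-H\,\partial_yP)\big|_{y=Y}\,dx\\
&=(kV-2\pi\nu)(\log Y-1)+o(1).
\end{align*}
Inserting \eqref{intP} completes the proof.
\end{proof}

\subsection{Two second moment bounds}

The intensity measure of $\Xi_N$ is $G$-invariant. By unfolding, the mean number of cosets with $\Im\gamma z>Y$ is $1/(V_NY)$. Hence
\begin{equation}\label{mean}
\EE\,\Xi_N(\psi)=\int\psi\,d\lambda .
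\end{equation}
In the variable $t=|v|^{-2}$, the measure $\lambda$ becomes $t^{-2}dt$.

\begin{lemma}\label{lem:second}
\emph{(a)} If $n$ denotes the number of $v\in\Xi_N$ with $|v|^2<\varrho$, then
$$\EE[n(n-1)]\le\frac{4\pi}3(\omega(N)+1)\varrho^2.$$

\emph{(b)} For real $\chi\in L^1\cap L^2((0,\infty),t^{-2}dt)$,
$$\Var\sum_{v\in\Xi_N}\chi(|v|^{-2})\le2\int_0^\infty\chi(t)^2\,\frac{dt}{t^2}.$$
\end{lemma}

\begin{proof}
(a) Put $Y=1/(V_N\varrho)$. By unfolding and \eqref{rows}, $V_N\EE[n(n-1)]$ is the integral over $0\le x\le1$, $y>Y$ of the number of coprime pairs $(c,d)$ with $c\ge1$ and
$$y>Ye\,|cz+d|^2,\qquad e=N/\gcd(c,N).$$
This inequality forces $c<1/(Y\sqrt e)$ and $|x+d/c|<c^{-1}\sqrt{y/(eY)}$. After summing over $d$, a given $c$ therefore contributes at most
$$\int_Y^\infty2\sqrt{\frac{y}{eY}}\,\frac{dy}{y^2}=\frac4{Y\sqrt e}.$$
For a given $e$, the integer $c$ is a multiple of $N/e$, so it takes at most $\sqrt e/(NY)$ values. Summing over $e\mid N$, we get
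$$\EE[n(n-1)]\le\frac{4\cdot2^{\omega(N)}}{NV_NY^2}=\frac{4\pi}{3}\,\frac{\sigma(N)}{N}\,\varrho^2 .$$
Finally, $\sigma(N)/N\le\prod_{j\le\omega(N)}(1+1/j)=\omega(N)+1$.

(b) By \eqref{mean} and Fatou's lemma we may assume that $\chi\in C_c^\infty(0,\infty)$. The sum is then the incomplete Eisenstein series $E$ attached to $\psi(y)=\chi(V_Ny)$. Put $\widehat\psi(s)=\int_0^\infty\psi(y)y^{-s-1}dy$. Unfolding and Mellin inversion give
$$\int_{Y_N}E^2\,d\mu_{\hyp}=\int_0^\infty\psi(y)^2\frac{dy}{y^2}+\frac1{2\pi i}\int_{\Re s=2}\widehat\psi(s)^2\varphi_N(s)\,ds .$$
Move the contour to $\Re s=1/2$. The residue is $\widehat\psi(1)^2/V_N=V_N(\EE E)^2$. Since $|\varphi_N|=1$ there, Plancherel's formula bounds the remaining integral by $\int\psi^2y^{-2}dy$. Dividing by $V_N$ gives the claim.
\end{proof}

\section{Sums over the divisors of the level}

Throughout this section $L=N/M$, so that $r=\omega(L)$. For a function $\phi$ of level $M$ we put $S\phi=\sum_{d\mid L}\phi^{[d]}$.

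\subsection{A bound for cumulants}

If the $2^r$ terms of $S\phi$ were independent, then its cumulants would be $O(2^r)$. The next proposition shows that almost the same bound holds.

\begin{proposition}\label{prop:cum}
Let $m\ge2$ and $\varepsilon>0$. For bounded measurable functions $\phi_1,\dots,\phi_m$ of level $M$,
$$|\kappa(S\phi_1,\dots,S\phi_m)|\le C(m,\varepsilon)\,2^{(1+\varepsilon)r}\prod_{i=1}^m\sup|\phi_i| .$$
\end{proposition}

\begin{proof}
We may assume that $\sup|\phi_i|\le1$. Fix divisors $d_1,\dots,d_m$ of $L$ and put $X_i=\phi_i^{[d_i]}$. For $I\subset\{1,\dots,m\}$, let $e_I$ be the product of those primes $p\mid L$ for which $\{i:p\mid d_i\}=I$.

Let $I$ be non-empty and proper, and write $e=e_I$. For every $B\subset\{1,\dots,m\}$ we have
$$\prod_{i\in B}X_i=\Psi\,\Phi^{[e]},\qquad\Psi=\prod_{i\in B\setminus I}\phi_i^{[d_i]},\qquad\Phi=\prod_{i\in B\cap I}\phi_i^{[d_i/e]}.$$
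Both $\Psi$ and $\Phi$ are bounded by one and have level $N/e$, which is prime to $e$. By \eqref{hecke},
$$\Bigl|\EE\prod_{i\in B}X_i-\EE\prod_{i\in B\setminus I}X_i\cdot\EE\prod_{i\in B\cap I}X_i\Bigr|\le\rho(e).$$
Thus the moments of $(X_i)$ are within $\rho(e)$ of those of a family in which the groups indexed by $I$ and by its complement are independent. The cumulant of that family is zero, so $|\kappa(X_1,\dots,X_m)|\le C_m\rho(e_I)$.

This holds for each of the $2^m-2$ non-empty proper subsets $I$. Taking the geometric mean and using $\rho\le1$, we get
$$|\kappa(X_1,\dots,X_m)|\le C_m\prod_I\rho(e_I)^{2^{-m}}.$$
A tuple $(d_1,\dots,d_m)$ amounts to a choice of a subset of $\{1,\dots,m\}$ for each prime $p\mid L$. By multilinearity,
$$|\kappa(S\phi_1,\dots,S\phi_m)|\le C_m\prod_{p\mid L}\bigl(2+2^m\rho(p)^{2^{-m}}\bigr).$$
The factors tend to $2$ as $p\to\infty$, which proves the proposition.
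\end{proof}

\subsection{Taylor coefficients at a random point}

Write $F_{N,g}(\zeta)=\sum_{j\ge0}b_j\xi_j(g)\zeta^j$.

\begin{lemma}\label{lem:taylor}
We have $\EE\xi_j=0$, $\EE\,\xi_i\xi_j=0$ and $\EE\,\xi_i\overline{\xi_j}=\delta_{ij}$. If $m\ge3$ and $X_1,\dots,X_m$ are taken from $\{\xi_j,\overline{\xi_j}:0\le j<n\}$, then
\begin{equation}\label{cumxi}
\kappa(X_1,\dots,X_m)\ll_m\bigl(n^k2^{-r/8}\bigr)^m .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying $g$ on the right by a rotation replaces $F_{N,g}(\zeta)$ by $e^{ik\theta}F_{N,g}(e^{i\theta}\zeta)$, where $\theta$ is the angle of rotation. This multiplies $\xi_j$ by $e^{i(k+j)\theta}$ and preserves the measure, which gives all the asserted vanishing. By \eqref{local} and the right invariance of the measure,
$$\EE|F_{N,g}(\zeta)|^2=(1-|\zeta|^2)^{-2k}=\sum_{j\geq 0}b_j^2|\zeta|^{2j}.$$
Hence $\EE|\xi_j|^2=1$.

Define functions $\phi_j$ of level $M$ by $(1-\zeta)^{-2k}(f|_{2k}g)(c(\zeta))=\sum_jb_j\phi_j(g)\zeta^j$. Then $\xi_j=S\phi_j/s_N$. Since $\|f\|$ is bounded and $b_j\ge1$, Cauchy's inequality on the circle $|\zeta|=1-1/(j+2)$ gives $\sup|\phi_j|\ll(j+1)^k$.

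By Proposition \ref{prop:cum} and \eqref{sNsize}, the cumulant is
\begin{equation}\label{cumsharp}
\ll_{m,\varepsilon}n^{km}\,2^{(1+\varepsilon)r-(1/2-\varepsilon)mr}.
\end{equation}
For $m\ge3$ and $\varepsilon=1/32$, the exponent of $2$ is at most $-mr/8$.
\end{proof}

\subsection{Small values}

Put $u=\log(\|f_N\|/s_N)$. Let $\A$ be the operator which averages a function on $\h$ over hyperbolic discs of radius $\log3$. The disc with centre $gi$ is the image of $|\zeta|\le1/2$ under $\zeta\mapsto g\,c(\zeta)$. On $Y_N$, the operator $\A$ is symmetric, and it preserves positivity and means.

\begin{lemma}\label{lem:small}
For every integer $1\le n\le2^{r/(8k+8)}$ there is a set $\Omega_n\subset\Gamma_N\backslash G$ such that, for all $m\ge1$,
$$\PP(\Omega_n^c)\ll_mn^{-m}\qquad\text{and}\qquad\A(|u|^m)(gi)\ll_mn^m\quad\text{for }g\in\Omega_n .$$
\end{lemma}

\begin{proof}
Let $\Omega_n$ be the set on which
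$$\max_{j<n}|\xi_j|>\tfrac12\qquad\text{and}\qquad\max_{|\zeta|\le9/10}|F_{N,g}(\zeta)|\le e^n .$$
The second maximum has mean at most $\sum_jb_j(9/10)^j<\infty$, so the second condition fails with probability $O(e^{-n})$. If the first condition fails, then $W=\sum_{j<n}(|\xi_j|^2-1)$ satisfies $|W|\ge3n/4$. For the first assertion it therefore suffices to prove that $\EE W^{2m}\ll_mn^m$ for integers $m\geq1$.

By \eqref{momcum} and inclusion-exclusion,
$$\EE\prod_{i=1}^{2m}(\xi_{j_i}\overline{\xi_{j_i}}-1)$$
is the sum of the products of cumulants over those partitions $\pi$ of the $4m$ factors in which none of the $2m$ pairs $\{\xi_{j_i},\overline{\xi_{j_i}}\}$ is a block. Blocks of size one contribute zero.

Fix $\pi$ without such blocks, and let $b$ be the number of factors lying in blocks of size at least three. Our bound on $n$ means that $n^k2^{-r/8}\le1/n$, so by \eqref{cumxi} the product of cumulants is $O_m(n^{-b})$. The blocks of size two define a graph without loops on $\{1,\dots,2m\}$, and the product vanishes unless $i\mapsto j_i$ is constant on each component. There are at most $b/2$ isolated vertices, hence at most $m+b/4$ components. The sum over $j_1,\dots,j_{2m}$ is therefore $O_m(n^{m+b/4-b})=O_m(n^m)$, as required.

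Now let $g\in\Omega_n$ and $F=F_{N,g}$. By Cauchy's inequality, there is a point $\zeta_0$ with $|\zeta_0|\le1/2$ and $|F(\zeta_0)|\ge2^{-n}$. The function $n-\log|F|$ is non-negative on $|\zeta|\le9/10$ and is at most $2n$ at $\zeta_0$. By the Poisson-Jensen formula, it is a superposition with positive weights of Poisson kernels and Green's functions of that disc.

Each of these kernels has $L^m$-norm on $|\zeta|\le1/2$ at most $C_m$ times its value at $\zeta_0$. When the pole has modulus at least $7/10$, this is Harnack's inequality. For the other poles, the norm is bounded above and the value at $\zeta_0$ is bounded below. By Minkowski's inequality, the $L^m$-norm of $\log|F|$ on $|\zeta|\le1/2$ is $O_m(n)$. The second assertion now follows from \eqref{local}.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{thm:wave}}

For fixed $n$, Lemma \ref{lem:taylor} and the method of moments show that $(\xi_0,\dots,\xi_{n-1})$ converges in law to $(\mathbf z_0,\dots,\mathbf z_{n-1})$. For $R<1$ we have
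$$\EE\max_{|\zeta|\le R}\Bigl|\sum_{j\ge n}b_j\xi_j\zeta^j\Bigr|\le\sum_{j\ge n}b_jR^j,$$
which tends to zero as $n\to\infty$, uniformly in $N$. The same bound holds for $\mathbf F_k$. Hence $F_{N,g}$ converges in law to $\mathbf F_k$.

By Hurwitz's theorem, the counting measure of the zeros is continuous, in the vague topology, at every holomorphic function which is not identically zero. So the zero processes converge as well.

Finally, $\|f_N\|(gi)/s_N=|\xi_0(g)|$. Expand $\EE|\xi_0|^{2m}$ by \eqref{momcum}. The partitions into pairs contribute exactly $m!$. Blocks of odd size contribute zero, by rotation invariance. By \eqref{cumsharp}, a block of size at least four contributes $O(2^{-(1-\varepsilon)r})$. This completes the proof.

\subsection{Proof of Theorem \ref{thm:mahler}}

The hypothesis implies that $r\to\infty$. Put $T=2^r$ and write
$$u=u_T-v,\qquad u_T=\max(u,-T),\qquad v=\max(-T-u,0).$$
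Let $K=\F(1)$. Its complement in $Y_N$ is the cuspidal neighborhood $0<x\le1$, $y>1$, which has probability $1/V_N$. Note that
\begin{equation}\label{vol}
\sqrt N\le V_N\ll N .
\end{equation}
We treat in turn the cusp, the truncated function $u_T$, and the remainder $v$.

\medskip\noindent\emph{The cusp.}
For $y\ge1$ we have $|f_N(z)/q|\ll\sum_{d\ge1}d^ke^{-2\pi(d-1)}\ll1$. Since $f_N/q$ takes the value $1$ at $q=0$, Jensen's formula gives
$$0\le\int_0^1\log|f_N(z)/q|\,dx\ll1 .$$
Hence $\int_0^1\log\|f_N\|\,dx=-2\pi y+k\log y+O(1)$, and the regularized contribution of the cusp to $I(f_N)$ is $O(1)$. Since $\log s_N\ll r\ll\log N$, we obtain
\begin{equation}\label{split}
\frac{I(f_N)}{V_N}=\log s_N+\EE[u_T\one_K]-\EE[v\one_K]+o(1).
\end{equation}

\medskip\noindent\emph{The truncated function.}
For $1\le t\le T$, apply Lemma \ref{lem:small} with $n=\lfloor t^{1/(8k+8)}\rfloor$. Since $\A$ preserves means,
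$$\PP(|u|>t)=\EE\,\A(\one_{|u|>t})\ll_mn^{-m}+(n/t)^m .$$
As $m$ is arbitrary, for every $A>0$ we have
\begin{equation}\label{tail}
\PP(|u|>t)\ll_At^{-A},\qquad1\le t\le T .
\end{equation}
Moreover $\PP(u>t)\le e^{-2t}$ for all $t$, because $\EE e^{2u}=1$. So the functions $u_T$ are uniformly integrable. By Theorem \ref{thm:wave} they converge in law to $\log|\mathbf z_0|$. Since $\PP(K)\to1$, formula \eqref{gauss} gives
\begin{equation}\label{trunc}
\EE[u_T\one_K]\to-\gamma_0/2 .
\end{equation}

\medskip\noindent\emph{The remainder.}
We first show that $v$ is nearly superharmonic for $\A$. By \eqref{local} and the subharmonicity of $\log|F_{N,g}|$, we have $\A u\ge u-k\log(4/3)$. Let $U=\sup u$. Then $0\le U\ll r$, since $\|f_N\|\le2^r\sup\|f\|$. From $v\le U-u$ and $-u\le T+v$ we deduce that
$$\A v\le U-\A u\le U+k\log(4/3)+T+v\le2T+v$$
for large $r$. Consequently
\begin{equation}\label{super}
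\A v\le v+D,\qquad\text{where }D=\min(\A v,2T).
\end{equation}
The defect $D$ is very small on average. Indeed, $v\le T^{1-m}|u|^m$ for every $m\ge1$. Lemma \ref{lem:small} with $n=\lfloor T^{1/(8k+8)}\rfloor$ thus gives $\EE D\ll_mTn^{-m}+T^{1-m}n^m$, and so
\begin{equation}\label{defect}
\EE D\ll_AT^{-A}\qquad\text{for every }A>0 .
\end{equation}

Let $Z\subset Y_N$ be the set where $v=0$. By \eqref{tail}, $\PP(Z)\ge1/2$ for large $r$. Iterating \eqref{super} gives $\A^Jv\le v+\sum_{0\le j<J}\A^jD$. We integrate this over $Z$. All functions involved are non-negative, so the symmetry of $\A$ yields
\begin{equation}\label{iterate}
\EE[v\,\A^J\one_Z]\le J\,\EE D .
\end{equation}

We claim that $\A^J\one_Z\ge1/4$ on $K$ for some $J\ll\log N$. The operator $\A$ is a function of $\Delta_{\hyp}$. Its multiplier is continuous, has modulus less than one at every positive point of the spectrum, and tends to zero at infinity. By Selberg's theorem, the norm of $\A$ on functions of mean zero is therefore at most an absolute constant $\vartheta<1$. Thus $\psi=\A^{J-1}(\one_Z-\PP(Z))$ satisfies $\EE\psi^2\le\vartheta^{2J-2}$.

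Let $\mathcal N(z)$ be the number of $\gamma\in\Gamma_N$ which move $z$ by a distance at most $2\log3$. Then
$$|\A^J\one_Z(z)-\PP(Z)|^2=|\A\psi(z)|^2\le\A(\psi^2)(z)\ll\mathcal N(z)\,V_N\,\vartheta^{2J-2}.$$
If $z\in K$, then $\Im\gamma z\le1$ for all $\gamma\in\Gamma_N$. By \eqref{rows}, it follows that $\Im\gamma z\le N$ for all $\gamma\in\PSL(2,\Z)$. So only $O(N)$ elements of $\PSL(2,\Z)$ move $z$ by at most $4\log3$. Each of the $2^{\omega(N)}$ cosets of $\Gamma_0(N)$ in $\Gamma_N$ therefore contributes $O(N)$ to $\mathcal N(z)$, and $\mathcal N(z)\ll N^2$. Together with \eqref{vol}, this proves the claim.

By \eqref{defect} and \eqref{iterate}, we conclude that
$$0\le\EE[v\one_K]\ll_A2^{-Ar}\log N\le(\log N)^{1-A\delta\log2}.$$
For large $A$ this tends to zero. The theorem now follows from \eqref{split} and \eqref{trunc}.

\subsection{Proof of Corollary \ref{cor:zeros}}

By the valence formula, the total weight of the zeros of $f_N$ in $\F$ is $kV_N/(2\pi)-1$. Let $\overline P$ be the mean in question. Formula \eqref{RJ} with $\nu=1$ and Theorem \ref{thm:mahler} give
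$$\Bigl(k-\frac{2\pi}{V_N}\Bigr)\overline P=k(\beta_NV_N-1)-\log s_N+\frac{\gamma_0}2+o(1).$$
The right-hand side is $O(\log N)$ by \eqref{beta}. By \eqref{vol}, the term $2\pi\overline P/V_N$ is $o(1)$, and the corollary follows.

\subsection{Proof of Corollary \ref{cor:height}}

For $d\mid N$, choose an element of $\Gamma_N$ belonging to the divisor $e=d$. It has the form $\gamma_da_d$ with $\gamma_d\in\PSL(2,\Z)$, so $f_N|_{12}\gamma_d=d^{-6}f_N(z/d)$. The matrices $\gamma_d\bigl(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\bigr)$, with $d\mid N$ and $b\bmod d$, represent $\Gamma_0(N)\backslash\PSL(2,\Z)$. The norm of $f_N$ to level one is therefore a constant multiple of
$$\prod_{d\mid N}\ \prod_{b\bmod d}f_N\Bigl(\frac{z+b}d\Bigr).$$
This form has weight $12\sigma(N)$, integer coefficients, and leading term $\pm q^{2^r}$. So it equals $\pm\Delta^{\sigma(N)}R(j)$ with $R\in\Z[x]$ monic of degree $\sigma(N)-2^r$.

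The roots of $R$ are algebraic integers and form a Galois stable multiset. Their mean height is thus $-\frac12(\overline{P_1}+\log4\pi)$, where $\overline{P_1}$ is the mean of $P_1$ over the zeros of $f_N$ on $\Gamma_0(N)\backslash\h$. These zeros are permuted by $\gamma_da_d$, and $P_1(\gamma_da_dw)=P_1(dw)$. By \eqref{PNP1}, it follows that $\overline{P_1}=\overline P+\frac12\log N$. Inserting Corollary \ref{cor:zeros} with $k=6$ and formula \eqref{beta} gives the result.

\subsection{Proof of Theorem \ref{thm:poisson}}

Put $\LL_N(\psi)=\EE e^{-\Xi_N(\psi)}$ and $\psi_\alpha(v)=\psi(\sqrt\alpha\,v)$, so that $\int\psi_\alpha\,d\lambda=\alpha^{-1}\int\psi\,d\lambda$.

Let $Q$ be square-free, let $p\nmid Q$, and put $\alpha_p=pV_Q/V_{Qp}=2p/(p+1)$. Multiply the identity of Lemma \ref{lem:AL}(b) on the right by $(p/V_{Qp})^{1/2}g$ and sum $\psi$ over both sides. This gives
$$\Xi_{Qp}(\psi)+\Xi_{Qp}(\psi_p)=X+X^{[p]},\qquad X=\Xi_Q(\psi_{\alpha_p}).$$
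The second term on the left is non-negative and has mean $p^{-1}\int\psi\,d\lambda$. Moreover,
$$\Var e^{-X}\le\EE(1-e^{-X})^2\le\EE X\le\int\psi\,d\lambda .$$
Applying \eqref{hecke} to $e^{-X}$, we get
\begin{equation}\label{step}
\bigl|\LL_{Qp}(\psi)-\LL_Q(\psi_{\alpha_p})^2\bigr|\le3p^{-1/3}\int\psi\,d\lambda .
\end{equation}

Now let $\omega=\omega(N)$ be large, and put $J=\lceil2\log_2\omega\rceil$. Let $p_1,\dots,p_J$ be the $J$ largest prime factors of $N$. Each is at least $\omega/2$. Put $N'=N/(p_1\cdots p_J)$ and
$$\alpha=\alpha_{p_1}\cdots\alpha_{p_J}=2^J\bigl(1+O(J/\omega)\bigr).$$
We remove these primes one at a time by \eqref{step}. At the $j$-th step the quantities in \eqref{step} are raised to the power $2^{j-1}$, which multiplies the error by at most $2^{j-1}$. On the other hand, the integral of the test function has by then been divided by $\alpha_{p_1}\cdots\alpha_{p_{j-1}}\gg2^{j-1}$. Therefore
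\begin{equation}\label{Jsteps}
\LL_N(\psi)=\LL_{N'}(\psi_\alpha)^{2^J}+O_\psi(J\omega^{-1/3}).
\end{equation}

Suppose that $\psi$ is supported in $|v|<R$, and let $n$ be the number of points of $\Xi_{N'}$ with $|v|^2<R^2/\alpha$. By Bonferroni's inequalities,
$$\bigl|1-e^{-\Xi_{N'}(\psi_\alpha)}-\Xi_{N'}(1-e^{-\psi_\alpha})\bigr|\le n(n-1)/2 .$$
Formula \eqref{mean} and Lemma \ref{lem:second}(a) now give
$$\LL_{N'}(\psi_\alpha)=1-\alpha^{-1}\int(1-e^{-\psi})\,d\lambda+O_\psi(\omega\,4^{-J}).$$
Since $\omega2^{-J}\le1/\omega$, substitution into \eqref{Jsteps} proves the stated estimate. Convergence of Laplace functionals implies convergence in law of point processes, so the theorem is proved.

\subsection{Proof of Theorem \ref{thm:landau}}

Let $t$ run over the numbers $|v|^{-2}$ with $v\in\Xi_N(g)$, and let $z=gi$. Then $\sum t^s=V_N^s\E_N(z,s)$, so \eqref{KLF} gives
$$\Lambda_N:=\beta_NV_N-P_N(z)+\log V_N=\lim_{s\downarrow1}\Bigl(\sum t^s-\frac1{s-1}\Bigr).$$
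Let $0<\epsilon<1$ and $s>1$. By \eqref{mean} and Lemma \ref{lem:second}(b), the sum $\sum_{t\le\epsilon}t^s$ has mean $\epsilon^{s-1}/(s-1)$ and variance at most $2\epsilon$. Letting $s\downarrow1$ and using Fatou's lemma, we obtain, uniformly in $N$,
\begin{equation}\label{smallt}
\EE\Bigl|\Lambda_N-\log\epsilon-\sum_{t>\epsilon}t\Bigr|^2\le2\epsilon .
\end{equation}

By \eqref{mean}, the probability that some $t$ exceeds $B$ is at most $1/B$. So Theorem \ref{thm:poisson} shows that, for fixed $\epsilon$, the sum $\sum_{t>\epsilon}t$ converges in law to the corresponding sum over a Poisson process of intensity $t^{-2}dt$. The latter has characteristic function $\exp\int_\epsilon^\infty(e^{i\theta t}-1)t^{-2}dt$. Using \eqref{smallt} and letting $\epsilon\to0$, we find
\begin{align*}
\lim\EE e^{i\theta\Lambda_N}&=\exp\int_0^\infty\bigl(e^{i\theta t}-1-i\theta t\one_{t<1}\bigr)\frac{dt}{t^2}\\
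&=\exp\Bigl(-\frac\pi2|\theta|-i\theta\log|\theta|+i(1-\gamma_0)\theta\Bigr).
\end{align*}
L\'evy's continuity theorem completes the proof.

\section{Examples}

\subsection{A weight two example}

Let $M=37$, and let $f$ be the newform for which $f(z)\,dz$ is the holomorphic differential on the compactification of the genus one surface $Y_{37}$. Then $f_N(z)\,dz$ is a holomorphic differential on the compactification of $Y_N$, so its zeros form a canonical divisor. By Theorem \ref{thm:wave}, as $r\to\infty$ this divisor, seen from a random point, converges to the zero set of $\sum_{j\geq0}\sqrt{j+1}\,\mathbf z_j\zeta^j$.

\subsection{Maass forms}

Let $\phi$ be a real Hecke-Maass cusp form on $\Gamma_M$. Then $S\phi(z)=\sum_{d\mid N/M}\phi(dz)$ is a Maass cusp form on $\Gamma_N$ with the same Laplace eigenvalue. Let $\phi_N$ be its multiple of mean square one. The proof of \eqref{sNsize} applies to $S\phi$, with the Kim-Sarnak bound for $\mu_p$.

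The covariance $\EE[\phi_N(gz)\phi_N(gw)]$ is a point-pair invariant and an eigenfunction, and it equals one for $z=w$. So it is the spherical function of this eigenvalue. Apply Proposition \ref{prop:cum} to the bounded functions $g\mapsto\phi(gz_i)$. It shows that all cumulants of order at least three of the values $\phi_N(gz_i)$ tend to zero as $r\to\infty$. Hence the finite-dimensional distributions of $z\mapsto\phi_N(gz)$ converge to those of the monochromatic Gaussian wave considered in \cite{ABL}.

\subsection{The Ford domain}

A point of the Ford domain has the largest imaginary part in its orbit. Let $z=x+iy$ be uniformly distributed in the Ford domain of $\Gamma_N$. Then $V_Ny\le t$ precisely when $\Xi_N$ has no point with $|v|^2<1/t$. By Theorem \ref{thm:poisson},
$$\PP(V_Ny\le t)\to e^{-1/t}\qquad\text{as }\omega(N)\to\infty .$$

\subsection{Levels with few prime factors}\label{sec:sharp}

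Suppose that $\omega(N)$ stays bounded along a sequence of levels. By \eqref{sNsize}, the functions $\|f_N\|/s_N$ are then uniformly bounded, so the conclusion of Theorem \ref{thm:wave} fails. By \eqref{PNP1} and \eqref{beta},
$$\Lambda_N\ge\beta_1V_1+\log(\pi/3)-\omega(N)\log2-\max P_1 .$$
Landau's distribution is not supported on a half-line, so the conclusion of Theorem \ref{thm:landau} fails too. That conclusion was deduced from Poisson convergence and from bounds valid for all $N$, so $\Xi_N$ does not converge to the Poisson process either.

We do not know whether the condition $r\ge\delta\log\log N$ in Theorem \ref{thm:mahler} can be relaxed to $r\to\infty$. Under that weaker condition, \eqref{split} and \eqref{trunc} still give the upper bound $I(f_N)/V_N\le\log s_N-\gamma_0/2+o(1)$.

\end{document}
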